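\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Regular variation of asymptotically homogeneous Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

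\begin{abstract}
We study Markov chains in $\R^d$ whose transition kernel converges at large scales to a scale invariant kernel. The limit may be nonlinear and discontinuous, and no rate of convergence is required. Under a Cram\'er condition, we prove that all unbounded stationary chains with a given limit are regularly varying if and only if the limit has, up to a constant, a single invariant measure which is finite away from the origin. This uniqueness holds for irreducible limits with uniformly integrable densities. The result is a nonlinear version of Kesten's theorem, and it answers a question of Cline and Pu (2004) on threshold AR-ARCH models of arbitrary order. If the kernel converges at a polynomial rate, the tail is Pareto up to a polynomial remainder in total variation. Asymptotic normality of the tail empirical process and of the Hill estimator then follows from conditions on the transition kernel. Without a rate, every slowly varying factor can occur.
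\end{abstract}

\section{Introduction}

Let $\{Y_j,j\ge0\}$ be a stationary Markov chain in $\R^d$ with kernel $P$ and marginal distribution $\pi$. Recall that $\pi$ is regularly varying if there is a nonzero measure $\mu$ on $\R^d\setminus\{0\}$ such that
\begin{equation}\label{eq:rv}
\lim_{u\to\infty}\frac{\E[f(Y_0/u)]}{\pr(|Y_0|>u)}=\mu(f)
\end{equation}
for all bounded continuous $f$ which vanish near the origin. The measure $\mu$ is then homogeneous of some order $-\alpha$, and $\alpha$ is the tail index. The chain is regularly varying if all the vectors $(Y_0,\dots,Y_h)$ are.

Extreme value theory for heavy tailed chains takes \eqref{eq:rv} as its starting point. Janssen and Segers \cite{JS} pass from the regular variation of $\pi$ to that of the chain. Kulik, Soulier and Wintenberger \cite{KSW} show that the mixing, anticlustering and variance conditions needed for the tail empirical process all follow from a geometric drift condition, which can be read from $P$. Two of their hypotheses still concern the unknown distribution $\pi$: regular variation itself, and a rate in \eqref{eq:rv} which makes the bias negligible. The present paper derives both from the kernel.

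For the affine recursion $Y_{j+1}=M_{j+1}Y_j+B_{j+1}$, power tails go back to Kesten \cite{K73}; see \cite{AM,GL,BDM} for later forms of his theorem. Goldie \cite{G} allowed nonlinear perturbations of a linear map in dimension one. Mirek \cite{M} treated Lipschitz maps of $\R^d$ which are close to similarities. On the real line, maps with different slopes at $\pm\infty$ are covered by Cline \cite{C} and by Alsmeyer, Brofferio and Buraczewski \cite{ABB}, and asymptotically homogeneous chains were studied on the logarithmic scale by Borovkov and Korshunov \cite{BK}. For general Lipschitz systems there are bounds on the tail \cite{A,KK}.

In the results which give the exact tail behaviour, either the dynamics is linear at infinity or there are only finitely many directions in which to go to infinity. Both properties fail for a threshold AR-ARCH model of order two. Cline and Pu \cite{CP} found sharp conditions for the ergodicity of such models, and a condition for the existence of moments. After their Theorem 3.5 they left open whether the stationary distribution is regularly varying, with the index that this moment condition suggests. The case of order one was settled in \cite{C}. To our knowledge the question has remained open for higher orders.

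We assume that the law of $Y_1/u$ given $Y_0=ux$ converges weakly to a limit $Q(x,\cdot)$. Theorem~\ref{th:main} shows that the subsequential limits in \eqref{eq:rv} are invariant measures of $Q$, and that $Q$ forces regular variation if and only if these measures are all proportional. Theorem~\ref{th:unique} proves this uniqueness when $Q$ is irreducible and smoothing, with no linearity, monotonicity or contraction property. It also proves it whenever $Q$ satisfies the conclusion of Kesten's renewal theorem. Theorem~\ref{th:rate} gives the second order behaviour. The question of Cline and Pu is answered in Corollary~\ref{cor:tar}.

We do not compare $\pi$ with the solution of a renewal equation. Such a comparison leads to pure power tails, whereas Proposition~\ref{pr:counter} shows that any slowly varying factor is possible under our assumptions. Instead, two drift inequalities, one on each side of $\alpha$, make the rescaled stationary measures relatively compact, and we identify their limit points. The idea of identifying such limit points by a theorem of Choquet--Deny type was used by Babillot, Bougerol and \'Elie \cite{BBE} for the infinite invariant measure of a critical affine recursion. The proof of Theorem~\ref{th:rate} combines Goldie's idea of working with $\pi-\pi Q$ and the classical Fourier analysis of transfer operators, for which see \cite{HH}.

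Section~\ref{sec:results} states the results, the applications and the counterexamples. Section~\ref{sec:limits} contains the compactness argument, and Section~\ref{sec:unique} treats uniqueness and the second order. The remaining proofs are in Sections~\ref{sec:cor} and~\ref{sec:counter}.

\section{Main results for asymptotically homogeneous chains}\label{sec:results}

The state space is a closed cone $E\subset\R^d$, not necessarily convex. We write $E_0=E\setminus\{0\}$ and $S=\{x\in E:|x|=1\}$, and we use polar coordinates $x=r\theta$ on $E_0$. For a measure $\rho$, set $\bar\rho(t)=\rho(|x|>t)$. For a Markov kernel $P$ on $E$, set
\[
P_u(x,A)=P(ux,uA),\qquad u>0 .
\]
The symbol $\cst$ denotes a positive constant whose value may change.

We fix $\alpha>0$ and a Markov kernel $Q$ on $E$ which is homogeneous, that is, $Q(ux,uA)=Q(x,A)$ for all $u>0$. Chains with kernels $P$ and $Q$ are denoted by $\{Y_j\}$ and $\{Y_j^*\}$. To allow thresholds, we also fix a closed cone $D\subset E$ and an integer $m\ge0$. Either $D=\emptyset$ and $m=0$, or $0\in D$.

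\begin{definition}\label{def:asy}
A Markov kernel $P$ is asymptotic to $Q$ if the following conditions hold.
\begin{enumerate}[(i)]
\item For some $\beta>\alpha$ and all $x\in E$, $\E_x[|Y_1|^\beta]\le\cst\,(1+|x|)^\beta$.
\item If $u_n\to\infty$ and $x_n\to x\notin D$, then $P_{u_n}(x_n,\cdot)$ converges weakly to $Q(x,\cdot)$.
\item If $D\neq\emptyset$, then $\displaystyle\lim_{\epsilon\to0}\limsup_{|x|\to\infty}\pr_x(\operatorname{dist}(Y_m,D)\le\epsilon|x|)=0$.
\end{enumerate}
\end{definition}

\begin{hypothesis}\label{hyp}
The kernel $Q$ is asymptotic to itself. For each $p\in(0,\alpha)$ and each $q>\alpha$, there exist $n,n'\ge1$ such that
\begin{equation}\label{eq:cramer}
\sup_{\theta\in S}\E_\theta[|Y_n^*|^p]<1<\inf_{\theta\in S}\E_\theta[|Y^*_{n'}|^q] .
\end{equation}
\end{hypothesis}

The first requirement says that $\E_x[|Y_1^*|^\beta]\le\cst\,|x|^\beta$, that $Q$ is weakly continuous outside $D$, and that the limit chain moves away from $D$. Condition \eqref{eq:cramer} is the analogue of Cram\'er's equation $\E[M^\alpha]=1$.

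\subsection{Regular variation of the stationary distribution}

Let $\cM$ be the set of nonzero measures $\mu$ on $E_0$ such that $\bar\mu(t)<\infty$ for all $t>0$ and $\mu Q=\mu$ on $E_0$. Consider the property
\begin{equation}\tag{U}
\text{any two elements of $\cM$ are proportional.}
\end{equation}
In the statements below, measures converge in the sense of \eqref{eq:rv}.

\begin{theorem}\label{th:main}
Let Assumption~\ref{hyp} hold. Let $\Pi$ be the set of probability measures with unbounded support which are stationary for some kernel asymptotic to $Q$.
\begin{enumerate}[(i)]
\item If $\pi\in\Pi$, every sequence $u_n\to\infty$ has a subsequence along which $\pi(u_n\cdot)/\bar\pi(u_n)$ converges to an element of $\cM$.
\item All the elements of $\Pi$ are regularly varying if and only if {\rm(U)} holds.
\item Assume {\rm(U)}. Let $\{Y_j\}$ be a stationary chain whose kernel is asymptotic to $Q$ and whose marginal has unbounded support. Then the chain is regularly varying with index $\alpha$. For every $h\ge0$, as $u\to\infty$,
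\begin{equation}\label{eq:joint}
\frac{\pr(u^{-1}(Y_0,\dots,Y_h)\in\cdot)}{\pr(|Y_0|>u)}\longrightarrow\mu(\rd x_0)Q(x_0,\rd x_1)\cdots Q(x_{h-1},\rd x_h) .
\end{equation}
Here $\mu$ is the element of $\cM$ with $\bar\mu(1)=1$, and $\mu(\rd x)=\nu(\rd\theta)\,\alpha r^{-\alpha-1}\rd r$ for a probability measure $\nu$ on $S$.
\end{enumerate}
\end{theorem}

We now give two criteria for (U). Let $\cB$ be the space of bounded measurable complex functions on $S$, with the supremum norm. For $0\le\Re z<\beta$, define
\[
\cL_zf(\theta)=\int_{E_0}|y|^zf(y/|y|)\,Q(\theta,\rd y),\qquad f\in\cB .
\]
For real $s$, the spectral radius of $\cL_s$ is
\begin{equation}\label{eq:kappa}
\kappa(s)=\lim_{n\to\infty}\Big(\sup_{\theta\in S}\E_\theta[|Y_n^*|^s]\Big)^{1/n}.
\end{equation}

\paragraph{Condition (S).} There exist a probability measure $\sigma$ on $S$ and an integer $n_0\ge1$ such that, with $\lambda(\rd x)=\sigma(\rd\theta)e^{-r}\rd r$,
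\begin{equation}\label{eq:uac}
\sup_{\theta\in S}Q^{n_0}(\theta,A)\to0\quad\text{as }\lambda(A)\to0 .
\end{equation}
Moreover, if $\theta\in S$ and $\sigma(B)>0$, then $\pr_\theta(Y_n^*/|Y_n^*|\in B)>0$ for some $n\ge1$.

\paragraph{Condition (R).} There exist a Radon measure $\mu$ on $E_0$ and a real function $h\in\cB$ with $\cL_\alpha h=h$ such that, for each continuous $f$ with compact support in $E_0$,
\begin{equation}\label{eq:renewal}
\lim_{r\to0}r^{-\alpha}\sum_{n\ge0}Q^nf(r\theta)=h(\theta)\mu(f)\quad\text{uniformly in }\theta\in S .
\end{equation}

\begin{theorem}\label{th:unique}
Let $Q$ be asymptotic to itself.
\begin{enumerate}[(i)]
\item If {\rm(S)} holds and $\kappa(\alpha)=1$, then Assumption~\ref{hyp} and {\rm(U)} hold. The spectral measure $\nu$ is the only probability measure such that $\nu\cL_\alpha=\nu$, and it is equivalent to $\sigma$.
\item Assumption~\ref{hyp} and {\rm(R)} imply {\rm(U)}. If $Q(x,\cdot)$ is the law of $Mx$ for a random matrix $M$, pointwise convergence in \eqref{eq:renewal} is enough.
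\end{enumerate}
\end{theorem}

A rate of convergence for the kernel gives a rate in \eqref{eq:rv}.

\begin{theorem}\label{th:rate}
Let $P$ and $Q$ be asymptotic to $Q$, let {\rm(S)} hold and let $\kappa(\alpha)=1$. Assume that, for some $j\ge0$ and $\delta>0$,
\begin{equation}\label{eq:tv}
\|P^{j+1}(x,\cdot)-P^jQ(x,\cdot)\|_{\rm TV}\le\cst\,(1+|x|)^{-\delta},\qquad x\in E .
\end{equation}
If $\pi$ is a stationary distribution of $P$ with unbounded support, there exist $c>0$ and $\eta>0$ such that, as $u\to\infty$,
\begin{equation}\label{eq:second}
\int_{|x|>1}|x|^{\alpha/2}\,\big|u^\alpha\pi(u\,\cdot)-c\mu\big|(\rd x)=O(u^{-\eta}) .
\end{equation}
\end{theorem}

\subsubsection*{Comments on the assumptions}

Conditions (S) and (R) concern only the limit. In Theorems~\ref{th:main} and~\ref{th:unique} the chain itself may be reducible or take its values in a lattice.

When $\sigma$ is the uniform distribution, \eqref{eq:uac} says that the $n_0$-step densities of the limit chain are uniformly integrable. Condition (R) needs no density. It is the conclusion of the renewal theorems for products of random matrices \cite{K74,GL}. Wherever such a theorem and \eqref{eq:cramer} are available, regular variation therefore survives any perturbation of size $o(|x|)$ with the moments required in Definition~\ref{def:asy}.

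The requirement $\beta>\alpha$ means that the heavy tail is created by the dynamics. We do not consider chains which inherit their tail from the noise, as in \cite{BFL} or in the AR($p$) example of \cite{KSW}.

\subsection{Statistical applications}

We say that bounded sets are small if there is an integer $n_1$ with the following property: for each bounded set $B$, there is a nonzero measure which is dominated by $P^{n_1}(x,\cdot)$ for all $x\in B$. Let $g:E\to\R$ be continuous, with $g(ux)=ug(x)$ for $u>0$. Put $X_j=g(Y_j)$ and $\bar F(u)=\pr(X_0>u)$, and let $X_{n:1}\le\dots\le X_{n:n}$ be the order statistics of $X_1,\dots,X_n$.

\begin{corollary}\label{cor:stat}
Let Assumption~\ref{hyp} and {\rm(U)} hold, let $P$ be asymptotic to $Q$, and let bounded sets be small. Then the chain is geometrically ergodic. Take its stationary version, and suppose that $\pi$ has unbounded support and that $\mu(g>1)>0$.
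\begin{enumerate}[(i)]
\item The series $\{X_j\}$ is regularly varying with index $\alpha$, and Assumption 2.1 of \cite{KSW} holds for every $q_0\in(0,\alpha)$.
\item Suppose also that the assumptions of Theorem~\ref{th:rate} hold and that $\bar F$ is continuous. Let $k=\lfloor n^\zeta\rfloor$ with $0<\zeta<2\eta/(\alpha+2\eta)$, and let $\bar F(u_n)=k/n$. For $0<s_0<1<t_0$, the process
\[
\sqrt k\Big\{\frac1k\sum_{j=1}^n\ind{X_j>u_ns}-s^{-\alpha}\Big\},\qquad s\in[s_0,t_0],
\]
converges in $\ell_\infty([s_0,t_0])$ to a centered Gaussian process. Moreover, with $\chi_j=\lim_{u\to\infty}\pr(X_j>u\mid X_0>u)$,
\[
\sqrt k\Big\{\frac1k\sum_{j=1}^n\log_+\frac{X_j}{X_{n:n-k}}-\frac1\alpha\Big\}\ \stackrel{d}{\longrightarrow}\ N\Big(0,\frac1{\alpha^2}\Big(1+2\sum_{j\ge1}\chi_j\Big)\Big).
\]
\end{enumerate}
\end{corollary}

\subsection{Checking the assumptions}

Let $Y_{j+1}=\Phi(Y_j,Z_{j+1})$, where the $Z_j$ are i.i.d.\ copies of $Z$. Suppose that $|\Phi(x,z)|\le(1+|x|)N(z)$ with $\E[N(Z)^\beta]<\infty$, and that $\Phi(ux',z)/u\to\varphi(x,z)$ as $u\to\infty$ and $x'\to x$, for all $x$ and $z$. Then $P$ and $Q$ are asymptotic to $Q$ with $D=\emptyset$, where $Q(x,\cdot)$ is the law of $\varphi(x,Z)$. Condition (S) holds with $n_0=1$ if $E=\R^d$, $\varphi(x,z)=a^*(x)+b^*(x)z$, the matrix $b^*(x)$ is invertible for $x\ne0$, and $Z$ has a positive density. Thresholds and lags need more care.

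\subsubsection*{Nonlinear and threshold AR-ARCH models}

Consider the model of order $d$
\begin{equation}\label{eq:tar}
X_{j+1}=a(Y_j)+b(Y_j)Z_{j+1},\qquad Y_j=(X_j,\dots,X_{j-d+1}),
\end{equation}
with measurable $a$ and $b$, under the following conditions.
\begin{enumerate}[(a)]
\item $Z$ has a density $f$ which is bounded away from zero on bounded sets, and $\sup_z(1+|z|)f(z)<\infty$.
\item $|a(x)|+b(x)\le\cst\,(1+|x|)$, and $b$ has a positive lower bound on each bounded set.
\item There are measurable functions $a^*$ and $b^*\ge0$, homogeneous of degree one and bounded on the sphere, and a finite union $D$ of linear hyperplanes, such that $u^{-1}(a,b)(ux')\to(a^*,b^*)(x)$ as $u\to\infty$ and $x'\to x\notin D$.
\item The ratio $\max(|a(x)|,b(x))/|x|$ has a positive lower limit as $|x|\to\infty$. For each $\epsilon>0$, so does $b(x)/|x|$ on the set $\{\min_i|x_i|\ge\epsilon|x|\}$. The pair $(a^*,b^*)$ has the same two properties.
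\end{enumerate}
Let $Q$ be the kernel of \eqref{eq:tar} with $(a^*,b^*)$ in place of $(a,b)$.

We call the model \emph{polyhedral} if $\R^d$ is partitioned into finitely many convex polyhedra, on each of which $a$ is affine and $b^2(x)=b_0+\sum_{i=1}^db_ix_i^2$ with positive coefficients. The coefficients depend on the polyhedron. Conditions (b)--(d) then hold, with $a^*$ and $b^*$ defined as limits along rays and $D$ the union of the linear hyperplanes parallel to the faces.

\begin{corollary}\label{cor:tar}
Assume {\rm(a)--(d)}. Suppose that the set $\{s>0:\E[|Z|^s]<\infty,\ \kappa(s)<1\}$ is not empty, and let $\alpha$ be its supremum. Suppose that $\E[|Z|^\beta]<\infty$ for some $\beta>\alpha$. This last condition is automatic if $\{s>0:\E[|Z|^s]<\infty\}$ is open, as it is for Gaussian and Student noise.

Then $\{Y_j\}$ is geometrically ergodic and its stationary version is regularly varying with index $\alpha$. The spectral measure of $Y_0$ is equivalent to the uniform distribution on the sphere, and Corollary~\ref{cor:stat}(i) applies to $\{X_j\}$. If the model is polyhedral and $f$ is Lipschitz, then \eqref{eq:second} and Corollary~\ref{cor:stat}(ii) hold as well.
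\end{corollary}

For $d\ge2$, conditions (a)--(d) follow from Assumptions A.1--A.6 of \cite{CP}, and $\kappa(s)<1$ is condition (ii) of their Theorem 3.5. The set which defines $\alpha$ is not empty when their Lyapunov exponent is negative; see Section~\ref{sec:cor}. Thus their question has a positive answer as soon as the noise has a moment of order larger than the proposed index.

\subsection{Counterexamples}

The following result gives the necessity of (U). It also shows that the conclusion of Theorem~\ref{th:main} cannot be strengthened without a rate.

\begin{proposition}\label{pr:counter}
Let Assumption~\ref{hyp} hold.
\begin{enumerate}[(i)]
\item Given countably many measures $\mu\in\cM$ with $\bar\mu(1)=1$, there is a single $\pi\in\Pi$ such that each of them is a limit point of $\pi(u\cdot)/\bar\pi(u)$ as $u\to\infty$.
\item Let $\mu\in\cM$ satisfy $\bar\mu(t)=t^{-\alpha}$ for all $t>0$. For every slowly varying function $\ell$, there is $\pi\in\Pi$ such that $\bar\pi(u)\sim u^{-\alpha}\ell(u)$.
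\end{enumerate}
\end{proposition}

For instance, let $E=[0,\infty)$ and let $Q(x,\cdot)$ be the law of $Mx$, where $M>0$ is bounded and not constant, and $\E[M^\alpha]=1$. If $\log M$ is not arithmetic, then (R) is the key renewal theorem. If $\log M$ is integer valued, then $\sum_{k\in\mathbb Z}e^{-\alpha k}\delta_{ce^k}$ belongs to $\cM$ for every $c>0$, and (U) fails.

\section{Scaling limits of stationary measures}\label{sec:limits}

In this section Assumption~\ref{hyp} holds and $P$ is asymptotic to $Q$. We take the same exponent $\beta>\alpha$ for both kernels. By iteration, for each $k$,
\begin{equation}\label{eq:mom}
\int|y|^\beta P_u^k(x,\rd y)\le\cst\,(u^{-1}+|x|)^\beta .
\end{equation}
In particular, $P_{u_n}(x_n,\cdot)\to\delta_0=Q(0,\cdot)$ if $x_n\to0$. So the convergence in Definition~\ref{def:asy}(ii) can fail only on $D_0=D\setminus\{0\}$.

We use the extended continuous mapping theorem in the following form. Let finite measures $\rho_n$ converge weakly to $\rho$, and let $f_n$ be uniformly bounded. If, for $\rho$-almost every $x$, $f_n(x_n)\to f(x)$ whenever $x_n\to x$, then $\rho_n(f_n)\to\rho(f)$.

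\subsection{Two drift inequalities}

Fix $u_n\to\infty$. Say that a sequence of finite measures $\rho_n$ on $E$ is \emph{controlled} if $\sup_n\bar\rho_n(t)<\infty$ for all $t>0$ and
\begin{equation}\label{eq:control}
\lim_{b\to\infty}\limsup_{n\to\infty}\Big\{\int_{|x|<1/b}(u_n^{-1}+|x|)^\beta\rho_n(\rd x)+\bar\rho_n(b)\Big\}=0 .
\end{equation}
A tight sequence of probability measures is controlled.

\begin{lemma}\label{lem:pass}
Let $\{\rho_n\}$ be controlled.
\begin{enumerate}[(i)]
\item No vague limit point on $E_0$ of $\rho_nP_{u_n}^m$ charges $D_0$.
\item If $\rho_n\to\rho$ vaguely on $E_0$ and $\rho(D_0)=0$, then $\rho_nP_{u_n}\to\rho Q$ vaguely on $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|f|\le\ind{|y|>c}$ with $c>0$, then \eqref{eq:mom} gives
\begin{equation}\label{eq:dom}
|P_u^kf(x)|\le\cst\,\min\{1,(u^{-1}+|x|)^\beta\},
\end{equation}
where the constant depends only on $c$ and $k$. By \eqref{eq:control}, we may therefore restrict $\rho_n$ to the annulus $A_b=\{1/b\le|x|\le b\}$, with an error which vanishes as $n\to\infty$ and then $b\to\infty$.

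For (i), let $K\subset D_0$ be compact and let $O_\epsilon$ be its open $\epsilon$-neighborhood, with $\epsilon<\operatorname{dist}(K,0)/2$. For $x\in A_b$,
\[
P_u^m(x,O_\epsilon)\le\pr_{ux}(\operatorname{dist}(Y_m,D)\le\epsilon b|ux|) .
\]
Letting $n\to\infty$, $\epsilon\to0$ and $b\to\infty$ in this order, we get $\lim_{\epsilon\to0}\limsup_n\rho_nP^m_{u_n}(O_\epsilon)=0$. Hence vague limit points vanish on $K$.

For (ii), let $f\ge0$ be continuous with compact support in $E_0$, and choose $b$ such that $\rho$ does not charge the two spheres which bound $A_b$. By the extended continuous mapping theorem, $\int_{A_b}P_{u_n}f\,\rd\rho_n\to\int_{A_b}Qf\,\rd\rho$. Now let $b\to\infty$.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $0<p<\alpha<q<\beta$. There exist integers $k,k'\ge1$ and numbers $a,L\ge1$ such that, for $|x|\ge a$,
\begin{equation}\label{eq:drifts}
\E_x[|Y_k|^p]\le\tfrac12|x|^p,\qquad \E_x[(|Y_{k'}|\wedge L|x|)^q]\ge2|x|^q .
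\end{equation}
\end{lemma}

\begin{proof}
Let $u_n=|x_n|\to\infty$. By \eqref{eq:mom}, we can pass to a subsequence along which $P^j_{u_n}(x_n/u_n,\cdot)$ converges weakly, for every $j$, to a probability measure $\rho^j$. Lemma~\ref{lem:pass}(i) shows that $\rho^j(D_0)=0$ for $j\ge m$. Lemma~\ref{lem:pass}(ii) then gives $\rho^{m+j}=\rho^mQ^j$ on $E_0$.

Let $0<s<\beta$. The moments of order $s$ converge, by \eqref{eq:mom}. Moreover, $\int|x|^s\rho^m(\rd x)$ lies between two positive constants $c_1$ and $c_2$ which do not depend on $\{x_n\}$. The lower bound is trivial if $m=0$, and otherwise follows from Definition~\ref{def:asy}(iii) because $0\in D$. Consequently, for all $j$,
\begin{equation}\label{eq:sandwich}
c_1\inf_{\theta}\E_\theta[|Y_j^*|^s]\le\liminf_{|x|\to\infty}\frac{\E_x[|Y_{m+j}|^s]}{|x|^s}\le\limsup_{|x|\to\infty}\frac{\E_x[|Y_{m+j}|^s]}{|x|^s}\le c_2\sup_{\theta}\E_\theta[|Y_j^*|^s] .
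\end{equation}
The supremum is submultiplicative in $j$ and the infimum is supermultiplicative. Thus \eqref{eq:cramer} gives the first inequality in \eqref{eq:drifts}. It also gives $k'$ such that $\E_x[|Y_{k'}|^q]\ge3|x|^q$ for large $|x|$. Finally, for $|x|\ge1$,
\[
\E_x[|Y_{k'}|^q\ind{|Y_{k'}|>L|x|}]\le\cst\,L^{q-\beta}|x|^q,
\]
and this is at most $|x|^q$ if $L$ is large.
\end{proof}

\subsection{Potter bounds}

\begin{lemma}\label{lem:potter}
Let $0<p<\alpha<q<\beta$, and let $\pi$ be a stationary distribution of $P$ with unbounded support. For all large $t$,
\begin{equation}\label{eq:potterpi}
\int_{|x|\le t}(1+|x|)^q\,\pi(\rd x)\le\cst\,t^q\bar\pi(t),\qquad\int_{|x|>t}|x|^p\,\pi(\rd x)\le\cst\,t^p\bar\pi(t) .
\end{equation}
For all $\mu\in\cM$ and all $t>0$, with constants which do not depend on $\mu$,
\begin{equation}\label{eq:pottermu}
\int_{|x|\le t}|x|^q\,\mu(\rd x)\le\cst\,t^q\bar\mu(t),\qquad\int_{|x|>t}|x|^p\,\mu(\rd x)\le\cst\,t^p\bar\mu(t) .
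\end{equation}
\end{lemma}

\begin{proof}
Let $t\ge a$ and $v(x)=((|x|\wedge Lt)^q-a^q)_+$. If $a\le|x|\le t$, then \eqref{eq:drifts} gives $P^{k'}v(x)\ge2|x|^q-a^q\ge2v(x)$. If $|x|<a$, then $v(x)=0$. By stationarity, $\pi(v)=\pi(P^{k'}v)\ge2\int_{|x|\le t}v\,\rd\pi$. Hence
\begin{equation}\label{eq:lower}
\int_{|x|\le t}(|x|^q-a^q)_+\,\pi(\rd x)\le\int_{|x|>t}v\,\rd\pi\le L^qt^q\bar\pi(t) .
\end{equation}
The left side is bounded away from zero for large $t$, because the support is unbounded. This proves the first bound in \eqref{eq:potterpi}.

Now let $v(x)=(|x|^p\wedge N)\ind{|x|>t}$. For $|x|>t$, Jensen's inequality and \eqref{eq:drifts} give $P^kv(x)\le(|x|^p/2)\wedge N$. Since $v(y)\le t^{p-q}|y|^q$, we also have $P^kv(x)\le\cst\,t^{p-q}(1+|x|)^q$ for all $x$. Stationarity and the first bound yield
\[
\int_{|x|>t}\big\{|x|^p\wedge N-(|x|^p/2)\wedge N\big\}\,\pi(\rd x)\le\cst\,t^p\bar\pi(t) .
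\]
The integrand is nonnegative and tends to $|x|^p/2$ as $N\to\infty$. Fatou's lemma gives the second bound.

For $\mu\in\cM$, repeat the argument with $Q$ in place of $P$. Both test functions are bounded and vanish near the origin, so they are $\mu$-integrable. By homogeneity, \eqref{eq:drifts} holds for $Q$ with every $a>0$, and $1+|x|$ can be replaced by $|x|$ in the moment bound. Letting $a\to0$ in \eqref{eq:lower} gives the first bound in \eqref{eq:pottermu}, and the second follows as before.
\end{proof}

In particular, $\bar\mu(t)>0$ for all $\mu\in\cM$ and $t>0$. For $t\ge0$, the ratio $\bar\mu(e^tr)/\bar\mu(r)$ lies between $\cst\,e^{-qt}$ and $\cst\,e^{-pt}$. Since $p$ and $q$ can be arbitrarily close to $\alpha$, there is a nondecreasing function $\gamma$, with $\gamma(t)=o(t)$ as $t\to\infty$, such that
\begin{equation}\label{eq:subexp}
\Big|\log\frac{\bar\mu(e^tr)}{\bar\mu(r)}+\alpha t\Big|\le\gamma(t),\qquad\mu\in\cM,\ r>0,\ t\ge0 .
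\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\pi\in\Pi$ be stationary for $P$, and set $\mu_u=\pi(u\cdot)/\bar\pi(u)$. Then $\mu_uP_u=\mu_u$. By \eqref{eq:potterpi}, for large $u$,
\[
\int_{|x|\le1}(u^{-1}+|x|)^q\mu_u(\rd x)+\int_{|x|>1}|x|^p\mu_u(\rd x)\le\cst .
\]
Since $q<\beta$, the sequence $\{\mu_{u_n}\}$ is controlled. It has a subsequence which converges vaguely on $E_0$ to a measure $\mu$. No mass escapes to infinity, so the convergence holds in the sense of \eqref{eq:rv}, and $\bar\mu(1)\le1\le\mu(|x|\ge1)$. Lemma~\ref{lem:pass}(i) gives $\mu(D_0)=0$, and Lemma~\ref{lem:pass}(ii) then gives $\mu Q=\mu$. This proves (i).

Assume (U). The set $\cM$ is stable under dilations, so $\mu(t\cdot)=c(t)\mu$ with $c(st)=c(s)c(t)$. By \eqref{eq:subexp}, $c(t)=t^{-\alpha}$. Thus $\mu$ has the stated product form and does not charge the unit sphere, and $\bar\mu(1)=1$. There is only one limit point, so $\mu_u\to\mu$.

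Next, let $f$ be bounded and continuous on $E^{h+1}$ and vanish near the origin. Put $f_u(x)=\E_{ux}[f(Y_0/u,\dots,Y_h/u)]$, which satisfies the bound in \eqref{eq:dom}. Since $\mu Q^j(D_0)=\mu(D_0)=0$ for all $j$, the limit chain started from $\mu$-almost any $x$ almost surely avoids $D_0$. Take such an $x$, and let $x_n\to x$ and $u_n\to\infty$. By induction on $h$ and the extended continuous mapping theorem, the law of $(Y_0,\dots,Y_h)/u_n$ under $\pr_{u_nx_n}$ converges to that of $(Y_0^*,\dots,Y_h^*)$ under $\pr_x$. The proof of Lemma~\ref{lem:pass}(ii) now gives
\[
\mu_u(f_u)\to\int\E_x[f(Y_0^*,\dots,Y_h^*)]\,\mu(\rd x),
\]
which is \eqref{eq:joint}. This proves (iii) and the sufficiency in (ii).

If (U) fails, there are two distinct elements of $\cM$ with $\bar\mu(1)=1$. Proposition~\ref{pr:counter}(i), proved in Section~\ref{sec:counter}, gives $\pi\in\Pi$ for which both are limit points. This $\pi$ is not regularly varying. \qed

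\section{Uniqueness of the invariant measure and second order}\label{sec:unique}

Except in Section~\ref{sec:R}, we assume that $Q$ is asymptotic to itself and satisfies (S). Since $0$ is absorbing and $\lambda(\{0\})=0$, we then have $Q(x,\{0\})=0$ for $x\ne0$. Put $N=2n_0$.

\subsection{The transfer operators}

Call a homogeneous signed kernel $T$ \emph{elementary} if there is a finite measurable partition $\{S_i\}$ of $S$ such that
\begin{equation}\label{eq:T}
TF(e^t\theta)=\int_S\int_\R F(e^v\theta')\,k_i(\theta',v-t)\,\rd v\,\sigma(\rd\theta'),\qquad\theta\in S_i,\ t\in\R .
\end{equation}
Here each $k_i$ is a finite sum of products of a bounded function of $\theta'$ and a smooth compactly supported function of $v$.

\begin{lemma}\label{lem:approx}
For all $\beta'\in(0,\beta)$ and $\epsilon>0$, we can write $Q^N=T+R$, where $T$ is elementary and $\sup_{\theta}\int(1+|y|^{\beta'})|R|(\theta,\rd y)\le\epsilon$.
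\end{lemma}

\begin{proof}
The null sets of $\lambda$ are preserved by dilations. So $Q^{n_0}(y,\cdot)$ has a density $q_y$ with respect to $\lambda$ for each $y\in E_0$. The map $y\mapsto q_y$ is measurable with values in the separable Banach space $L^1(\lambda)$, and the image of $\lambda$ under this map is tight. By \eqref{eq:uac}, for each $\epsilon'>0$ there is therefore a compact set $K\subset L^1(\lambda)$ such that $Q^{n_0}(\theta,\{y:q_y\notin K\})\le\epsilon'$ for all $\theta$.

The density of $Q^N(\theta,\cdot)$ is $\int q_y\,Q^{n_0}(\theta,\rd y)$. It is within $\epsilon'$ of the closed convex hull of $K\cup\{0\}$, which is compact. These densities thus form a totally bounded subset of $L^1(\lambda)$. By H\"older's inequality and the bound on the moments of order $\beta$, they are also totally bounded in $L^1((1+|y|^{\beta'})\lambda)$. The densities of the measures $k(\theta',v)\,\rd v\,\sigma(\rd\theta')$, with $k$ as in \eqref{eq:T}, are dense in this space. Choose a finite $\epsilon$-net among them, and partition $S$ according to the first element of the net which is within $\epsilon$.
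\end{proof}

\begin{lemma}\label{lem:spectral}
\begin{enumerate}[(i)]
\item For $s\in[0,\beta)$, we have $\kappa(s)>0$. There exist $h_s\in\cB$ with $\inf h_s>0$ and a probability measure $\nu_s$ equivalent to $\sigma$ such that $\cL_sh_s=\kappa(s)h_s$ and $\nu_s\cL_s=\kappa(s)\nu_s$.
\item If $\kappa(\alpha)=1$, then \eqref{eq:cramer} holds. Moreover, there is $\eta_0\in(0,\alpha\wedge(\beta-\alpha))$ such that $(I-\cL_z)^{-1}$ exists and is analytic for $|\Re z-\alpha|<\eta_0$, $z\ne\alpha$. It is bounded in this strip for large $|\Im z|$. It has a simple pole at $\alpha$, whose residue is a multiple of $f\mapsto\nu_\alpha(f)h_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $T_z$ and $R_z$ from $T$ and $R$ as $\cL_z$ was defined from $Q$. For $0\le\Re z\le\beta'$, we have $\cL_z^N=T_z+R_z$ and $\|R_z\|\le\epsilon$. The operator $T_z$ has finite rank, and $\|T_z\|\to0$ uniformly as $|\Im z|\to\infty$. Hence $\cL_z^N$ is compact, and $\|\cL_z^N\|\le1/2$ for large $|\Im z|$.

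(i) By \eqref{eq:uac}, $\inf\cL_s^{n_0}1>0$, so $\kappa(s)>0$. By the Krein--Rutman theorem, a positive compact operator on a Banach lattice with nonzero spectral radius has a nonnegative eigenvector for this radius, and so does its adjoint. Apply this to $\cL_s^N$, and then apply $\sum_{j<N}\kappa(s)^{-j}\cL_s^j$ to the two eigenvectors. We obtain a nonzero function $h_s\ge0$ and a positive functional $\nu_s$, with $\nu_s(1)=1$, which solve the two equations.

Since $\|\cL_s^{n_0}\mathbf 1_B\|\to0$ as $\sigma(B)\to0$, the functional $\nu_s$ is a measure and $\nu_s\ll\sigma$. The irreducibility in (S) gives $\sigma\ll\nu_s$. The identity $h_s=\kappa(s)^{-n_0}\cL_s^{n_0}h_s$ shows that $\sigma(h_s>0)>0$, so $h_s>0$ everywhere by irreducibility. Then $\lambda(\{y:|y|^sh_s(y/|y|)\le\epsilon\})\to0$ as $\epsilon\to0$. The same identity and \eqref{eq:uac} give $\inf h_s>0$.

(ii) The map $z\mapsto\cL_z$ is analytic for $0<\Re z<\beta$. By the analytic Fredholm theorem, $I-\cL_z^N$ is invertible outside a discrete subset of this strip, since it is invertible at one point. The same holds for $I-\cL_z$, with
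\[
(I-\cL_z)^{-1}=(I+\cL_z+\dots+\cL_z^{N-1})(I-\cL_z^N)^{-1} .
\]
This inverse is bounded for $\Re z\le\beta'$ and large $|\Im z|$. In particular, $\kappa$ is not equal to $1$ on any interval. The function $\log\kappa$ is convex by H\"older's inequality, and it vanishes at $0$ and $\alpha$. So it is negative on $(0,\alpha)$, positive on $(\alpha,\beta)$, and has a positive left derivative at $\alpha$. By (i), $\E_\theta[|Y_n^*|^s]/\kappa(s)^n$ is bounded above and away from zero, uniformly in $\theta$ and $n$. This proves \eqref{eq:cramer}.

Write $h=h_\alpha$ and $\nu=\nu_\alpha$. The Markov operator $\tilde\cL g=h^{-1}\cL_\alpha(hg)$ leaves the finite measure $h\nu$ invariant. We claim that a bounded real function $g$ with $g\le\tilde\cL g$ is $\sigma$-almost everywhere constant. Indeed, for each $c$ and $n$ we have $(g-c)_+\le\tilde\cL^n(g-c)_+$, and equality holds almost everywhere by invariance. If $\sigma(g\le c)>0$, irreducibility forces $\sigma(g>c)=0$. The claim follows.

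If $\cL_\alpha f=f$, apply the claim to the real and imaginary parts of $f/h$. Then $f$ is a multiple of $h$ almost everywhere, and hence everywhere because $f=\cL_\alpha^{n_0}f$. As $\nu(h)>0$, the function $h$ is not in the range of $I-\cL_\alpha$. Thus $1$ is an isolated, algebraically simple eigenvalue. By analytic perturbation theory, it extends to an analytic simple eigenvalue of $\cL_z$ for $z$ near $\alpha$, which is the only spectral value near $1$. For real $z$ this eigenvalue is $\kappa(z)$, so its derivative at $\alpha$ is not zero. This gives the pole and its residue.

Finally, suppose that $\cL_{\alpha+i\xi}f=f$ with $\xi\ne0$ and $f\ne0$. By the claim, $|f|=ch$ almost everywhere, and $c>0$ because $f=\cL_{\alpha+i\xi}^{n_0}f$. For almost every $\theta$, the inequality $|f(\theta)|\le\cL_\alpha^{n_0}|f|(\theta)$ is then an equality. Therefore
\[
|y|^{i\xi}(f/h)(y/|y|)=(f/h)(\theta)\ne0\quad\text{for $Q^{n_0}(\theta,\cdot)$-almost every $y$.}
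\]
The set of these $y$ meets each ray in a countable set, so it is $\lambda$-null. This contradicts \eqref{eq:uac}. Since $\cL_z^N$ is compact, it follows that $I-\cL_z$ is invertible for $\Re z=\alpha$, $z\neq\alpha$. There are only finitely many singular points in a strip around this line, so we can choose $\eta_0$ as required.
\end{proof}

From now on $\kappa(\alpha)=1$ and $\mu(\rd x)=\nu_\alpha(\rd\theta)\,\alpha r^{-\alpha-1}\rd r$. For $F\ge0$ on $E_0$, put $f(\theta)=\int_0^\infty F(r\theta)\alpha r^{-\alpha-1}\rd r$. A change of variable gives $\mu(QF)=\nu_\alpha(\cL_\alpha f)=\nu_\alpha(f)=\mu(F)$. Thus $\mu\in\cM$.

\subsection{A Poisson equation}

Let $w_\eta(x)=\min(|x|^{\alpha-\eta},|x|^{\alpha+\eta})$. Let $\cB_\eta$ be the Banach space of measurable functions $F$ on $E$ such that $F(0)=0$ and $\|F\|_\eta=\sup_{E_0}|F|/w_\eta<\infty$. These functions are $\mu$-integrable. If $\eta<\alpha$ and $\alpha+\eta\le\beta'<\beta$, then
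\begin{equation}\label{eq:weight}
w_\eta(ry)\le w_\eta(r\theta)(1+|y|^{\beta'}),\qquad r>0,\ \theta\in S .
\end{equation}
So $Q$ is a bounded operator on $\cB_\eta$.

\begin{lemma}\label{lem:poisson}
Let $0<2\eta<\eta_0$. For each $F\in\cB_{2\eta}$ with $\mu(F)=0$, there is $G\in\cB_\eta$ such that $G-QG=F$ on $E$ and $\|G\|_\eta\le\cst\,\|F\|_{2\eta}$.
\end{lemma}

\begin{proof}
We may assume that $\|F\|_{2\eta}=1$. We first reduce to a function which is smooth along rays. Apply Lemma~\ref{lem:approx} with $\beta'=\alpha+2\eta$ and $\epsilon=1/2$. By \eqref{eq:weight}, $R$ has norm at most $1/2$ on $\cB_{2\eta}$. Put $G_0=(I-R)^{-1}F$ and $F_1=TG_0$. Then
\begin{equation}\label{eq:G0}
(I-Q^N)G_0=F-F_1 ,
\end{equation}
and integration with respect to $\mu$ gives $\mu(F_1)=0$. By \eqref{eq:T}, the function $t\mapsto F_1(e^t\theta)$ and its first two derivatives are bounded by $\cst\,e^{\alpha t-2\eta|t|}$.

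Define $f_z(\theta)=\int_\R F_1(e^t\theta)e^{-zt}\rd t$. This is a $\cB$-valued analytic function on $|\Re z-\alpha|<2\eta$. Two integrations by parts give $\|f_z\|\le\cst\,(1+|z|^2)^{-1}$ for $|\Re z-\alpha|\le\eta$. Moreover, $\nu_\alpha(f_\alpha)=\mu(F_1)/\alpha=0$. By Lemma~\ref{lem:spectral}, the singularity of $g_z=(I-\cL_z)^{-1}f_z$ at $\alpha$ is removable. We also have $\|g_z\|\le\cst\,(1+|z|^2)^{-1}$ on the lines $\Re z=\alpha\pm\eta$, and between them for large $|\Im z|$. By Cauchy's theorem,
\[
G_1(e^t\theta)=\frac1{2\pi i}\int_{\Re z=s}e^{zt}g_z(\theta)\,\rd z
\]
takes the same value for $s=\alpha-\eta$ and $s=\alpha+\eta$. These two choices together give $|G_1|\le\cst\,w_\eta$.

The kernel $Q$ maps the function $e^{zt}g(\theta)$ to $e^{zt}\cL_zg(\theta)$. By Fubini's theorem and Fourier inversion, $(I-Q)G_1=F_1$. In view of \eqref{eq:G0}, the function $G=G_1+\sum_{j<N}Q^jG_0$ has the required properties.
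\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}(i)}

Assumption~\ref{hyp} holds by Lemma~\ref{lem:spectral}. Let $\mu'\in\cM$. By \eqref{eq:pottermu}, $\mu'(w_\eta)<\infty$. If $F\in\cB_{2\eta}$ and $\mu(F)=0$, Lemma~\ref{lem:poisson} gives $\mu'(F)=\mu'(G)-\mu'(QG)=0$. For an arbitrary $F\in\cB_{2\eta}$, apply this to $F-\mu(F)\ind{|x|>1}$. We obtain $\mu'=\bar\mu'(1)\mu$, which is (U). Any probability measure $\nu$ with $\nu\cL_\alpha=\nu$ defines an element of $\cM$ in the same way as $\nu_\alpha$, so it is equal to $\nu_\alpha$. \qed

\subsection{Proof of Theorem~\ref{th:rate}}

Let $\Delta=\pi-\pi Q=\pi(P^{j+1}-P^jQ)$. By \eqref{eq:tv}, \eqref{eq:mom} and H\"older's inequality, for $0<s<\beta$,
\[
\int|y|^s\,|\Delta|(\rd y)\le\cst\int(1+|x|)^{s-\delta(1-s/\beta)}\pi(\rd x) .
\]
By \eqref{eq:potterpi}, $\pi$ has all moments of order less than $\alpha$. We can thus fix $\eta>0$, with $2\eta<\min(\eta_0,\alpha/2)$, such that the right side is finite for $s=\alpha+\eta$.

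Let $F\in\cB_{2\eta}$, and let $G$ be given by Lemma~\ref{lem:poisson} for $F-\mu(F)\ind{|x|>1}$. The function $G(\cdot/u)$ is integrable for $\pi$ and $\pi Q$, and $Q$ commutes with dilations. Therefore
\begin{equation}\label{eq:key}
\Big|\int F(x/u)\pi(\rd x)-\mu(F)\bar\pi(u)\Big|=\Big|\int G(y/u)\Delta(\rd y)\Big|\le\cst\,\|F\|_{2\eta}\,u^{-\alpha-\eta} .
\end{equation}
Taking $F=\ind{|x|>t}$ gives $|(tu)^\alpha\bar\pi(tu)-u^\alpha\bar\pi(u)|\le\cst\,u^{-\eta}$, uniformly in $t\in[1,2]$. Summing over dyadic scales, we get $u^\alpha\bar\pi(u)=c+O(u^{-\eta})$ for some $c\ge0$. The first bound in \eqref{eq:potterpi} gives $\bar\pi(u)\ge\cst\,u^{-q}$ for $q=\alpha+\eta/2$, so $c>0$. Finally, $\|F\|_{2\eta}\le1$ whenever $|F(x)|\le|x|^{\alpha/2}\ind{|x|>1}$. Taking the supremum over these $F$ in \eqref{eq:key} proves \eqref{eq:second}. \qed

\subsection{Proof of Theorem~\ref{th:unique}(ii)}\label{sec:R}

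Here we assume Assumption~\ref{hyp} and (R), and $\mu$ and $h$ are as in (R). Fix $0<p<\alpha<q<\beta$ and put $U=\sum_{n\ge0}Q^n$. Let $f$ be continuous with compact support in $E_0$. By \eqref{eq:cramer}, $U|f|(x)\le\cst\,|x|^p$. Together with (R), this gives
\begin{equation}\label{eq:U}
Uf(x)=|x|^\alpha\{h(x/|x|)\mu(f)+\epsilon_f(x)\},
\end{equation}
where $\epsilon_f$ is bounded and $\epsilon_f(x)\to0$ as $x\to0$.

Let $\mu'\in\cM$ and $\ell(a)=a^\alpha\bar\mu'(a)$. Let $\mu_a'$ be the restriction of $\mu'$ to $\{|x|>a\}$, and set $\Delta_a=\mu_a'-\mu_a'Q$ on $E_0$. By invariance, $\Delta_a$ is equal to $(\mu'-\mu_a')Q$ on $\{|y|>a\}$ and to $-\mu_a'Q$ on $\{|y|\le a\}$. Hence \eqref{eq:pottermu} gives
\begin{equation}\label{eq:Delta}
\int(1\vee|y|/a)^q\,|\Delta_a|(\rd y)\le\cst\,\bar\mu'(a) .
\end{equation}
The function $H(y)=|y|^\alpha h(y/|y|)$ satisfies $QH=H$. The number $J=\Delta_a(H)$ therefore does not depend on $a$, since $\Delta_a-\Delta_{a'}=(\mu'_a-\mu'_{a'})(I-Q)$ and $\mu'_a-\mu'_{a'}$ has compact support in $E_0$.

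Let $f_b=f(\cdot/b)$. If $a/b$ is small, then $\mu'(f_b)=\mu'_a(f_b)=\Delta_a(Uf_b)$. By \eqref{eq:U} and \eqref{eq:Delta},
\begin{equation}\label{eq:flux}
|b^\alpha\mu'(f_b)-J\mu(f)|\le\omega_f(a/b)\,\ell(a),\qquad\text{where }\lim_{t\to0}\omega_f(t)=0 .
\end{equation}
We show that $\ell$ is bounded. By \eqref{eq:subexp}, there is $K$ such that $\bar\mu'(Kb)\le\bar\mu'(b)/2$ for all $b$. Take $f\ge0$ equal to $1$ on $\{1\le|x|\le K\}$. For a small fixed $t$, \eqref{eq:flux} gives
\[
\ell(b)\le2|J|\mu(f)+\tfrac12\ell(tb),\qquad b>0 .
\]
By \eqref{eq:subexp}, $2^{-k}\ell(t^kb)\to0$ as $k\to\infty$, so iteration yields $\ell\le4|J|\mu(f)$. Now take any $f$ and $b=1$ in \eqref{eq:flux}, and let $a\to0$. We obtain $\mu'=J\mu$, which proves (U).

Consider finally the linear case, with pointwise convergence in \eqref{eq:renewal}. Choose a basis $\{\theta_i\}\subset S$ of the span of $E$, and put $W_n=\max_i|M_n\cdots M_1\theta_i|$, where the $M_n$ are i.i.d.\ copies of $M$. Applying \eqref{eq:renewal} at each $\theta_i$ and summing over dyadic annuli gives $\sum_n\pr(W_n>t)\le\cst\,t^{-\alpha}$ for $t\ge1$. Let $f$ be Lipschitz with compact support in $E_0$, and let $\delta=|\theta-\theta'|\le1$. For some $c>0$ and all small $r$,
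\[
\frac{|Uf(r\theta)-Uf(r\theta')|}{r^\alpha}\le\frac{\cst}{r^\alpha}\sum_n\E[(1\wedge\delta rW_n)\ind{rW_n>c}]\le\cst\,(\delta^{1/2}+\delta^{\alpha/2}),
\]
where we split the expectation at $rW_n=\delta^{-1/2}$. By equicontinuity, the convergence in \eqref{eq:renewal} is uniform. The same then holds for continuous $f$, by uniform approximation with a common compact support. \qed

\section{Proof of Corollaries~\ref{cor:stat} and~\ref{cor:tar}}\label{sec:cor}

\subsection{Proof of Corollary~\ref{cor:stat}}

Fix $p=q_0\in(0,\alpha)$ and let $V_0(x)=|x|^p$. By Lemma~\ref{lem:drift} and \eqref{eq:mom}, $P^kV_0\le V_0/2+\cst$ on $E$ for some $k$. Put $V=1+\sum_{j<k}2^{j/k}P^jV_0$. Then
\[
PV\le2^{-1/k}V+\cst,\qquad1+|x|^p\le V(x)\le\cst\,(1+|x|^p) .
\]
The level sets of $V$ are bounded, hence $n_1$-small. So the chain is geometrically ergodic \cite[Chapter 15]{MT}.

Besides this drift condition and the smallness of the level sets, Assumption 2.1 of \cite{KSW} requires that $\{X_j\}$ be regularly varying, that $|g|^p\le\cst\,V$, and that
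\[
\E[V(Y_0)\ind{|X_0|>us}]=O(u^p\bar F(u))\quad\text{for each }s>0 .
\]
The first property follows from \eqref{eq:joint}, which also gives $\bar F(u)\sim\mu(g>1)\bar\pi(u)$. The other two follow from $|g(x)|\le\cst\,|x|$ and \eqref{eq:potterpi}. This proves (i).

For (ii), we use Corollaries 2.5 and 2.6 of \cite{KSW}. Their growth conditions hold when $k$ is a power of $n$, and the monotonicity of $u_n$ plays no role in their proofs. The first corollary gives the convergence of the tail empirical process, provided that
\begin{equation}\label{eq:bias}
\sqrt k\sup_{s\in I}\Big|\frac{\E[\phi(X_0/(u_ns))]}{\bar F(u_n)}-s^{-\alpha}\int_0^\infty\phi(x)\alpha x^{-\alpha-1}\rd x\Big|\to0
\end{equation}
for $\phi=\mathbf 1_{(1,\infty)}$ and compact intervals $I\subset(0,\infty)$. The second corollary applies to $\phi=\log_+$ if \eqref{eq:bias} also holds for this function and the class $\{\phi(\cdot/s):s\in[s_0,t_0]\}$ has the following properties. It must be pointwise separable and linearly ordered, with an envelope which vanishes near zero and grows at most like $|x|^{q_0/3}$. It must also be totally bounded and asymptotically equicontinuous in mean square. The conclusion is that the Hill statistic has the same Gaussian limit as the tail array sum of $\psi=\log_+-\alpha^{-1}\mathbf 1_{(1,\infty)}$.

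The class has these properties, because
\[
|\log(s/t)|\ind{x>t_0}\le|\log_+(x/s)-\log_+(x/t)|\le|\log(s/t)|\ind{x>s_0} .
\]
By scaling, \eqref{eq:second} holds on $\{|x|>\epsilon\}$ for each $\epsilon>0$. Hence the left side of \eqref{eq:bias} is $O(\sqrt k\,u_n^{-\eta})=O(\sqrt k\,(k/n)^{\eta/\alpha})$ for both functions. This tends to zero by the choice of $\zeta$.

It remains to compute the variance. Given $X_0>u$, the pair $(X_0,X_j)/u$ converges in law to $(W,W\Theta_j)$, where $W$ is Pareto with index $\alpha$ and independent of $\Theta_j$. Given $\Theta_j$ and $W\Theta_j>1$, the variable $\log W$ is a shifted exponential with variance $\alpha^{-2}$. The variables $\psi(W)$ and $\psi(W\Theta_j)$ then differ from $\log W$ by constants, and one of them is centered. So $\E[\psi(W)\psi(W\Theta_j)]=\alpha^{-2}\chi_j$. Summing over all lags gives the stated variance. \qed

\subsection{Proof of Corollary~\ref{cor:tar}}

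Conditions (i) and (ii) of Definition~\ref{def:asy} follow from (b) and (c), for any $\beta$ such that $\E[|Z|^\beta]<\infty$. They hold for $Q$ too, since (c) implies that $a^*$ and $b^*$ are continuous outside $D$. We take for $\sigma$ the uniform distribution on the sphere.

\emph{Smoothing.} By (a), the density of $X_1$ given $Y_0=x$ is at most $\cst/(b(x)+|y-a(x)|)$ at the point $y$. By (d), for small $\delta$ and large $|x|$,
\begin{equation}\label{eq:small}
\pr_x(|X_1|\le\delta|x|)\le\cst\,\delta,\qquad\pr_x(|Y_1|>|x|/\delta)\le\cst\,\delta^\beta .
\end{equation}
The same bounds hold for $Q$ and all $x\ne0$. If $b^*(x)=0$, the first probability is zero.

Given $\epsilon>0$, we can therefore find $K$ with the following property: for large $u=|x|$, the event
\[
\Omega_K=\{u/K\le|X_j|\le Ku,\ 1\le j\le2d\}
\]
has $\pr_x$-probability at least $1-\epsilon$. On this event, (d) gives $b(Y_j)\ge\cst\,u$ for $d\le j<2d$. The conditional density of $Y_{2d}/u$ given $Y_0,\dots,Y_d$ is thus bounded on $\Omega_K$ by a constant $C_\epsilon$. Hence
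\[
P_u^{2d}(\theta,A)\le\epsilon+C_\epsilon\operatorname{Leb}(A\cap[-K,K]^d)
\]
for all $\theta\in S$ and all large $u$, and likewise for $Q$. This proves Definition~\ref{def:asy}(iii) for both kernels, with $m=2d$, and \eqref{eq:uac} with $n_0=2d$.

Almost surely no coordinate of $Y_d^*$ vanishes. Given $Y_d^*$, the density of $Y^*_{2d}$ is then positive outside the coordinate hyperplanes. So (S) holds.

\emph{The index.} If $\E[|Z|^\beta]<\infty$ for some $\beta>\alpha$, then $\kappa(\alpha)=1$ because $\kappa$ is continuous on $(0,\beta)$. Suppose now that $\{s>0:\E[|Z|^s]<\infty\}=(0,s_\infty)$. By the argument above, there are $c,C>0$ such that $b^*(Y_d^*)\ge c$ and $|a^*(Y_d^*)|\le C$ with $\pr_\theta$-probability at least $1/2$, for all $\theta$. Thus
\[
\kappa(s)^{d+1}\ge\inf_\theta\E_\theta[|Y^*_{d+1}|^s]\ge\tfrac12\E[(c|Z|-C)_+^s] .
\]
The right side tends to infinity as $s\uparrow s_\infty$. When $s_\infty=\infty$, this is because $Z$ is unbounded. Hence $\alpha<s_\infty$.

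We also justify the remark which follows the corollary. If the Lyapunov exponent is negative, Theorem 3.2 of \cite{CP} gives $PV\le\varrho V+\cst$, with $\varrho<1$ and $V$ comparable to $1+|x|^s$ for some $s>0$. By Jensen's inequality, $s$ can be taken arbitrarily small. The lower bound in \eqref{eq:sandwich} and Lemma~\ref{lem:spectral}(i), whose proofs do not use \eqref{eq:cramer}, then give $\kappa(s)<1$.

\emph{Ergodicity.} By (a) and (b), the density of $P^d(x,\cdot)$ is positive everywhere. It is bounded away from zero on $[-1,1]^d$, uniformly for $x$ in a bounded set. So bounded sets are small, and $\pi$ has a positive density. Theorems~\ref{th:main} and~\ref{th:unique} and Corollary~\ref{cor:stat}(i) now apply, with $g(x)=x_1$.

\emph{The polyhedral case.} We check \eqref{eq:tv} with $j=d$. If $\operatorname{dist}(y,D)$ is large, all the points $uy$, $u\ge1$, lie in the same polyhedron. Then $|a(y)-a^*(y)|+|b(y)-b^*(y)|\le\cst$, while $b^*(y)\ge\cst\,|y|$. If $|\epsilon_1|+|\epsilon_2|\le\epsilon\le1/2$, the Lipschitz property of $f$ shows that the total variation distance between the laws of $Z$ and $(1+\epsilon_1)Z+\epsilon_2$ is at most $\cst\,(\epsilon K^2+K^{-\beta})$ for every $K\ge1$. Hence, for some $\delta_1>0$ and all such $y$,
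\begin{equation}\label{eq:onestep}
\|P(y,\cdot)-Q(y,\cdot)\|_{\rm TV}\le\cst\,|y|^{-\delta_1} .
\end{equation}
Here $b(x)\ge\cst\,|x|$ everywhere, so the first bound in \eqref{eq:small} holds for all $x\ne0$. Thus $\min_{j\le d}|Y_j|\ge\delta^d|x|$ outside an event of $\pr_x$-probability $O(\delta)$.

Let $\{y:v\cdot y=0\}$ be one of the hyperplanes in $D$, and let $i$ be the first index with $v_i\ne0$. Given $Y_0,\dots,Y_{d-i}$, the variable $v\cdot Y_d$ is equal to $v_iX_{d-i+1}$ plus a constant. Its conditional density is therefore at most $\cst/|Y_{d-i}|$. It follows that
\[
\pr_x(\operatorname{dist}(Y_d,D)\le\delta^{d+1}|x|)\le\cst\,\delta .
\]
Take $\delta^{d+1}=|x|^{-1/2}$, and integrate \eqref{eq:onestep} with respect to $P^d(x,\rd y)$ over the set $\{\operatorname{dist}(y,D)>|x|^{1/2}\}$. This gives \eqref{eq:tv}. \qed

\section{Proof of Proposition~\ref{pr:counter}}\label{sec:counter}

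We turn an invariant measure into a stationary distribution, distort its radial scale, and then take mixtures.

\emph{Truncation.} Let $\tilde\mu\in\cM$ give mass one to $\{|x|>1\}$, and let $\rho$ be its restriction to this set. Let $\varpi$ be the restriction of $(\tilde\mu-\rho)Q$ to the same set. By invariance, $\rho=\rho Q+\varpi$ on $\{|x|>1\}$, so $\varpi$ has mass at most one. By \eqref{eq:pottermu}, $\int|y|^\beta\varpi(\rd y)\le\cst$, uniformly in $\tilde\mu$.

Define a chain as follows. From $x\ne0$, draw $y$ from $Q(x,\cdot)$ and move to $y\ind{|y|>1}$. From $0$, jump according to $\varpi$, and stay at $0$ with the remaining probability. The distribution $(\rho+\delta_0)/2$ is stationary for this chain.

\emph{Distortion.} Fix $\epsilon\in(0,1)$ such that $\beta/(1+\epsilon)>\alpha$. Let $\phi:\R\to\R$ be $\epsilon$-Lipschitz and vanish on $(-\infty,0]$. The map $\Psi(x)=xe^{\phi(\log|x|)}$, with $\Psi(0)=0$, is a homeomorphism of $E$. Consider the image of the above chain under $\Psi$. From $x\ne0$, it moves to $|x|W\zeta$, where $W$ has law $Q(x/|x|,\cdot)$ and
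\begin{equation}\label{eq:step}
\zeta=e^{\phi(t+\log|W|)-\phi(t)}\ind{e^t|W|>1},\qquad t=\log|\Psi^{-1}(x)| .
\end{equation}
We have $|W|\zeta\le\max(|W|^{1-\epsilon},|W|^{1+\epsilon})$, and $|\Psi(y)|\le|y|^{1+\epsilon}$ for $|y|\ge1$. So Definition~\ref{def:asy}(i) holds with exponent $\beta/(1+\epsilon)$, uniformly in $\tilde\mu$ and $\phi$.

\emph{Mixtures.} Carry out this construction for countably many pairs $(\tilde\mu_k,\phi_k)$, and call the resulting kernels and stationary distributions $P^{(k)}$ and $\pi_k$. Assume that
\begin{equation}\label{eq:flat}
\sup_k\sup_{|v|\le K}|\phi_k(t+v)-\phi_k(t)|\to0\quad\text{as }t\to\infty,\text{ for each }K .
\end{equation}
For positive weights $c_k$ with sum one, put
\[
\pi=\sum_kc_k\pi_k,\qquad P(x,\cdot)=\sum_kc_k\frac{\rd\pi_k}{\rd\pi}(x)P^{(k)}(x,\cdot),
\]
with versions of the densities for which the coefficients add up to one everywhere. Then $\pi P=\pi$, and $P$ satisfies Definition~\ref{def:asy}(i).

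By \eqref{eq:step} and \eqref{eq:flat}, $\zeta\to1$ as $|x|\to\infty$, uniformly in $k$ and for $|W|$ in compact subsets of $(0,\infty)$. With the bound on $|W|\zeta$, this shows that $W\zeta-W\to0$ in probability. So $P$ inherits condition (ii) from $Q$.

Suppose that $D\ne\emptyset$. By condition (iii) for $Q$ and \eqref{eq:mom}, the radii $|Y^*_j|$, $j\le m$, are bounded away from $0$ and $\infty$ in $\pr_\theta$-probability, uniformly in $\theta$. Run the chain from $x$ and the limit chain from $x/|x|$ with the same variables $W$. They have the same direction until the first one is sent to $0$. Thus $Y_m/|x|-Y_m^*\to0$ in probability as $|x|\to\infty$, and $P$ inherits condition (iii). We conclude that $\pi\in\Pi$.

\emph{Proof of (i).} List the given measures as a sequence $\{\mu_k\}$ in which each of them occurs infinitely often. With $\gamma$ as in \eqref{eq:subexp}, put
\[
t_k=4^k,\qquad H_k=2(\gamma(2t_k)+k)/\alpha,\qquad\tilde\mu_k=\mu_k(e^{-t_k}\cdot)/\bar\mu_k(e^{-t_k}) .
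\]
Let $\phi_k$ be equal to $H_k$ on $[3t_k/4,5t_k/4]$, equal to $0$ outside $[t_k/2,2t_k]$, and linear on the two remaining intervals. Since $H_k=o(t_k)$, condition \eqref{eq:flat} holds, and $\phi_k$ is $\epsilon$-Lipschitz for all $k$ at least equal to some $k_0$. We use these indices only, with $c_k=2^{k_0-k-1}$.

Let $u_k=e^{t_k+H_k}$. On the annulus $\{e^{-t_k/4}\le|x|\le e^{t_k/4}\}$, the measure $\pi_k(u_k\cdot)$ is equal to $a_k\mu_k$, where
\[
a_k=\bar\pi_k(u_k)=\frac1{2\bar\mu_k(e^{-t_k})}\ge\tfrac12e^{-\alpha t_k-\gamma(t_k)} .
\]
Fix $r>0$. For large $k$, $\log(ru_k)$ lies in $(t_k/2,2t_k)$, where $\phi_l$ vanishes for every $l\ne k$. By \eqref{eq:subexp},
\[
\bar\pi_l(ru_k)\le\tfrac12(ru_k)^{-\alpha}e^{\gamma(2t_k)}\le r^{-\alpha}e^{-2k}a_k,\qquad l\ne k .
\]
Hence $\sum_{l\ne k}c_l\bar\pi_l(ru_k)=o(c_ka_k)$. It follows that $\pi(u_k\cdot)/\bar\pi(u_k)-\mu_k\to0$ in total variation on each compact subset of $E_0$. Both measures give mass one to $\{|x|>1\}$, so each of the given measures is a limit point in the sense of \eqref{eq:rv}.

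\emph{Proof of (ii).} By Karamata's representation theorem, we may replace $\ell$ by an equivalent function such that $v\mapsto\log\ell(e^v)$ is differentiable, with a derivative which tends to zero. Define $\tau(v)=v-\alpha^{-1}\log(2\ell(e^v))$ for $v\ge v_0$ and $\tau(v)=v$ for $v\le0$, and interpolate linearly on $[0,v_0]$. If $v_0$ is large, $\phi(t)=\tau^{-1}(t)-t$ is $\epsilon$-Lipschitz and satisfies \eqref{eq:flat}. Apply the construction to the single pair $(\mu,\phi)$. For large $u$,
\[
\bar\pi(u)=\tfrac12e^{-\alpha\tau(\log u)}=u^{-\alpha}\ell(u),
\]
as required. \qed

\end{document}
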